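\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{{}_{\bullet}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[A short proof of a refinement of Christol's theorem]{A short proof of the Albayrak--Bell refinement of Christol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
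Christol's theorem identifies the algebraic power series over a finite field with the automatic sequences. Albayrak and Bell refined it by describing the algebraic series with sparse support in two ways: by closure properties, and as the integral elements of $p$-extensions unramified outside $0$ and $\infty$. We give a short proof of both descriptions, for ordinary and for generalized power series. It consists of a count of signed digits, an induction on the number of states of an automaton, and a trace computation.
\end{abstract}

\subjclass[2020]{Primary: 11B85; Secondary: 12J25, 13J05}
\keywords{Christol's theorem, sparse series, Artin--Schreier extensions, generalized power series}

\maketitle

\section{Introduction}

By a theorem of Christol \cite{C1,C2}, a power series $\sum f(n)t^n$ over a finite field of characteristic $p$ is algebraic exactly when a finite-state automaton can compute $f(n)$ from the base-$p$ digits of $n$. The support of such a series therefore obeys Cobham's dichotomy \cite{Cob}. Either the number of its elements below $x$ is ${\rm O}((\log x)^d)$ for some $d$, in which case the support is called \emph{sparse}, or this number eventually exceeds a positive power of $x$. Sparse sets appear in the description of the zeros of linear recurrences in positive characteristic \cite{Der} and in the isotrivial Mordell--Lang problem \cite{MS}.

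Albayrak and Bell \cite{AB} determined which algebraic series have sparse support, and our purpose is to give a simpler proof of their theorem. Throughout, $\Bbbk=\bar{\F}_p$, subalgebras contain $1$, and ``algebraic'' means algebraic over $\Bbbk(t)$.

\begin{theorem}[Albayrak--Bell]\label{thm:main}
Let $B$ be the set of algebraic series in $\Bbbk[[t]]$ with sparse support.
\begin{enumerate}
\item[(a)] $B$ is the smallest $\Bbbk$-subalgebra $A$ of $\Bbbk[[t]]$ such that, for every $F\in A$:
\begin{enumerate}
\item[(P1)] $F+F^p+F^{p^2}+\cdots\in A$ if $F(0)=0$;
\item[(P2)] $F(\alpha t)\in A$ for all $\alpha\in\Bbbk$;
\item[(P3)] $t^dF(t^c)\in A$ whenever $c\in\Q_{>0}$, $d\in\Q$ and $t^dF(t^c)\in\Bbbk[[t]]$.
\end{enumerate}
\item[(b)] Let $K=\Bbbk(t^{1/n}\colon n\ge1,\ p\nmid n)$. A series $F\in\Bbbk[[t]]$ lies in $B$ if and only if, for some $j\ge0$, the series $G=F(t^{p^j})$ satisfies:
\begin{enumerate}
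\item[(i)] the Galois closure of $K(G)$ over $K$ has $p$-power degree;
\item[(ii)] $K(G)/K$ is unramified outside $0$ and $\infty$;
\item[(iii)] $G$ is integral over $\Bbbk[t^{\pm1}]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (i) includes the requirement that $K(G)/K$ be finite and separable. Albayrak and Bell also proved a version for the generalized series that occur in Kedlaya's extension \cite{K2} of Christol's theorem. We prove that version at the same time (Theorem \ref{thm:main2}).

We have stated part (a) in the form in which it is proved in \cite[Definition 3.10 and \S4]{AB}; our references follow the arXiv version. The displayed statement of \cite[Theorem 1.1]{AB} departs in two places from the text that introduces it. Its (P3) allows negative powers of $t$, and its (P1) has $F(t^{p^i})$ in place of $F(t)^{p^i}$. The first must clearly be corrected, since $t^{-1}\notin B$. In an appendix, which plays no part in the proof of the theorem, we show that the second must be corrected too.

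The proof in \cite{AB} decomposes a sparse language into pieces $v_1w_1^*\cdots v_sw_s^*v_{s+1}$ and finds closed formulas for the numbers they represent. It follows these pieces through sums, shifts of the radix point and complementation of digits. Its algebraic half lowers the pole orders of an Artin--Schreier equation one at a time by the Chinese remainder theorem, and checks ramification in completions. Byszewski, Cornelissen and Tijsma \cite[Proposition 11.1.2]{BCT} gave a short proof of a special case of one implication in (b), starting from the same decomposition.

We need none of these steps. We compare everything with one ring, obtained from the monomials by repeatedly adjoining Artin--Schreier roots, and we make three observations.
\begin{enumerate}
\item Up to a common denominator, the exponents of a series in this ring are sums of boundedly many terms $\pm p^e$. A direct count then shows that the series is sparse.
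\item A sparse automaton has at most one way of returning to its initial state. This gives an Artin--Schreier equation for its series in terms of automata with fewer states.
\item An unramified cyclic extension of degree $p$ has an integral element of trace $1$. From it one writes down an Artin--Schreier generator of the whole ring of integers.
\end{enumerate}

Each of these has antecedents. The sets in (1) are a two-sided variant of Kedlaya's sets $S_{a,b,c}$ \cite{K1}, and the device of splitting a series at the radix point also comes from his work. The fact about returning paths in (2) is classical \cite{Cob,SYZS}. The rescaling by a power of $t$ in Lemma \ref{lem:loop} and the induction on the Galois group in Proposition \ref{prop:galois} are as in \cite{AB}, and Lemma \ref{lem:q} is a form of \cite[Lemma 4.3]{AB} with a shorter proof. Observation (3) belongs to the Galois theory of commutative rings \cite{CHR,NN}. We prove all of these statements here. Apart from textbook facts, the proof quotes only the theorem of Christol and, for generalized series, that of Kedlaya.

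In \S\ref{sec:prelim} we fix notation and recall the background. Observations (1), (2) and (3) are carried out in \S\ref{sec:sparse}, \S\ref{sec:a} and \S\ref{sec:b} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite-state automata}
We write $|w|$ for the length of a word $w$. The \emph{quotients} of a language $L$ over a finite alphabet are the languages $L_u=\{w\colon uw\in L\}$, where $u$ is a possibly empty word. A language is \emph{regular} if and only if it has finitely many quotients, and these are then the states of its minimal automaton. The reversal $L^{\rm rev}$ of a regular language is regular. (See \cite[Theorem 4.1.8 and Corollary 4.3.5]{AS}.) A regular language is \emph{sparse} if the number of its words of length at most $n$ is bounded by a polynomial in $n$.

Let $\Sigma=\{0,\dots,p-1\}$, and let $S_p$ be the set of nonnegative elements of $\Z[1/p]$. Each element of $S_p$ has a unique base-$p$ \emph{expansion} $u\pt v$. Here $\pt$ is the radix point, the words $u,v\in\Sigma^*$ may be empty, $u$ does not begin with $0$, and $v$ does not end with $0$.

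Let $\HH=\Bbbk((t^{\Q}))$ be the field of \emph{generalized Laurent series}, that is, of sums $F=\sum_{s\in\Q}f(s)t^s$ whose support $\supp F=\{s\colon f(s)\ne0\}$ is well-ordered. It is algebraically closed \cite{Mac}. We use two kinds of $\Bbbk$-automorphisms of $\HH$: the \emph{substitutions} $F\mapsto F(t^c)$ with $c\in\Q_{>0}$, and the \emph{twists} $F\mapsto\sum\chi(s)f(s)t^s$, where $\chi\colon\Q\to\Bbbk^*$ is a homomorphism. On power series the twists are the maps $F\mapsto F(\alpha t)$ with $\alpha=\chi(1)$. Every $\alpha\ne0$ occurs, because $\Bbbk^*$ is divisible.

\begin{theorem}[Christol, Kedlaya]\label{thm:CK}
Let $F=\sum f(s)t^s\in\HH$ be algebraic, with support in $S_p$. Then $f$ takes finitely many values, and for each $\alpha\neq0$ the expansions of the numbers $s$ with $f(s)=\alpha$ form a regular language.
\end{theorem}

For coefficients in a finite field, see \cite[Theorem 12.2.5]{AS} when $F$ is a power series and \cite[Theorem 4.1.3 and Lemma 2.3.6]{K2} in general. The coefficients do lie in a finite field: raising them to the $p$-th power permutes the conjugates of $F$ over $\F_p(t)$, so some iterate of this map fixes $F$.

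\subsection{Algebraic preliminaries}
Let $R=\Bbbk[t^{\pm1/n}\colon p\nmid n]$, and let $\widetilde R\subseteq\HH$ be the ring of all series with finite support.

\begin{definition}
A \emph{tower} over a subring $T$ of $\HH$ is a finite sequence $y_1,\dots,y_m\in\HH$ with
\[y_i^p-y_i\in T[y_1,\dots,y_{i-1}]\qquad(1\le i\le m).\]
We let $D$ be the union of the rings $R[y_1,\dots,y_m]$ over all towers over $R$, and we define $\widetilde D$ from $\widetilde R$ in the same way.
\end{definition}

\begin{remark}\label{rem:D}
Towers can be concatenated, so $D$ and $\widetilde D$ are rings of algebraic series. Each contains a series $Y$ as soon as it contains $Y^p-Y$. Substitutions and twists preserve $\widetilde R$, so they take towers over $\widetilde R$ to towers over $\widetilde R$ and preserve $\widetilde D$. Only finitely many monomials enter the construction of an element of $\widetilde D$, and hence
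\begin{equation}\label{eq:j}
F\in\widetilde D\quad\Longleftrightarrow\quad F(t^{p^j})\in D\ \text{ for some }j\ge0.
\end{equation}
\end{remark}

The ring $R$ has fraction field $K$ and is integral over $\Bbbk[t^{\pm1}]$. It is integrally closed, being a directed union of the principal ideal domains $\Bbbk[t^{\pm1/n}]$. A maximal ideal $\mathfrak m$ of $R$ contains $t-\lambda$ for some $\lambda\in\Bbbk^*$. Since $X^n-\lambda$ is separable when $p\nmid n$, the element $t-\lambda$ is a uniformizer at the prime below $\mathfrak m$ in each of these subrings. Thus $R_{\mathfrak m}$ is a discrete valuation ring with residue field $\Bbbk$. These rings give the places of $K$ \emph{outside $0$ and $\infty$}, that is, the non-trivial places at which $t$ is a unit.

\begin{remark}\label{rem:inertia}
We use two standard facts on ramification \cite[Chapter I, \S7]{Ser}. First, if a finite separable extension of $K$ is unramified outside $0$ and $\infty$, then so is its Galois closure. Second, let $E/K$ be finite and Galois, and let $\OO_E$ be the integral closure of $R$ in $E$. As the residue fields are algebraically closed, the ramification indices are the orders of the inertia groups. So $E/K$ is unramified outside $0$ and $\infty$ if and only if
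\begin{itemize}
\item[$(*)$] for each maximal ideal $\mathfrak M$ of $\OO_E$ and each $\sigma\ne1$ in $\Gal(E/K)$, there is an $x\in\OO_E$ with $\sigma x-x\notin\mathfrak M$.
\end{itemize}
\end{remark}

\section{Sparseness}\label{sec:sparse}

In this section we show that the elements of $\widetilde D$ are sparse.

\begin{definition}
A set $S\subseteq S_p$ is \emph{weakly sparse} if the number of its elements whose expansion has length at most $n$ is bounded by a polynomial in $n$. We let $\widetilde B$ be the set of algebraic $F\in\HH$ such that, for some integers $a>0$ and $b$, the support of $t^bF(t^a)$ is a weakly sparse subset of $S_p$.
\end{definition}

Thus $B$ consists of the algebraic power series with weakly sparse support. By Theorem \ref{thm:CK}, the expansions of a weakly sparse support of an algebraic series form a sparse regular language. So $\widetilde B$ is the set of sparse algebraic generalized Laurent series in the sense of \cite[\S3]{AB}.

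\begin{proposition}\label{prop:sparse}
We have $\widetilde D\subseteq\widetilde B$ and $\widetilde D\cap\Bbbk[[t]]\subseteq B$.
\end{proposition}

\begin{proof}
Let $W_d$ be the set of sums of at most $d$ terms $\pm p^e$ with $e\in\Z$, repetitions allowed. Then $0\in W_d$, $pW_d=W_d$ and $W_d+W_{d'}\subseteq W_{d+d'}$. Say that $F\in\HH$ has \emph{bounded weight} if $a\cdot\supp F\subseteq W_d$ for some positive integers $a$ and $d$. At the cost of increasing $d$, we may replace $a$ by any positive multiple. Hence the series of bounded weight form a ring containing $\widetilde R$.

Suppose that $Y^p-Y=F$, where $Y=\sum y(s)t^s$ and $a\cdot\supp F\subseteq W_d$. If $as\notin W_d$, then $s\neq0$, and $\supp F$ misses the set $\{p^es\colon e\in\Z\}$. Comparing coefficients gives $y(p^{e+1}s)=y(p^es)^p$ for all $e\in\Z$, so $\supp Y$ contains either all of this set or none of it. The set is not well-ordered, so $y(s)=0$. Thus $a\cdot\supp Y\subseteq W_d$. It follows that every $F\in\widetilde D$ has bounded weight.

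In particular, for $F\in\widetilde D$ and suitable integers $a>0$ and $b$, the series $t^bF(t^a)\in\widetilde D$ has support in $S_p$. Both assertions therefore follow once we show that a set $S\subseteq S_p$ with $aS\subseteq W_d$ is weakly sparse.

Let $p^n\ge a$, and let $s\in S$ have an expansion of length at most $n$. Then $x=ap^ns$ is an integer in $[0,p^{3n})$ and is a sum of at most $d$ terms $\pm p^e$. The terms with $e<0$ add up to an integer of absolute value at most $d$, and the terms with $e\ge3n$ vanish modulo $p^{3n}$. This leaves at most $(2d+1)(6n+1)^d$ possibilities for $x$ modulo $p^{3n}$, and hence for $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (a)}\label{sec:a}

To treat ordinary and generalized series together, we let $\Omega$ stand for either $\Bbbk[[t]]$ or $\HH$.

\begin{definition}
A $\Bbbk$-subalgebra $A$ of $\Omega$ is \emph{Artin--Schreier closed in $\Omega$} if:
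\begin{enumerate}
\item[(P1)] $Y\in A$ whenever $Y\in\Omega$ and $Y^p-Y\in A$;
\item[(P2)] $A$ is stable under twists;
\item[(P3)] $t^dF(t^c)\in A$ whenever $F\in A$, $c\in\Q_{>0}$, $d\in\Q$ and $t^dF(t^c)\in\Omega$.
\end{enumerate}
We let $C$ and $\widetilde C$ be the smallest such subalgebras of $\Bbbk[[t]]$ and $\HH$ respectively.
\end{definition}

For $\Omega=\Bbbk[[t]]$ these conditions are equivalent to those of Theorem \ref{thm:main} (a). Indeed, $A$ contains the constants, and for series without constant term the equation $Y-Y^p=F$ means that $Y=F+F^p+\cdots$. We can now state the generalized form of the theorem, which is \cite[Theorem 4.2]{AB}.

\begin{theorem}[Albayrak--Bell]\label{thm:main2}
We have $\widetilde B=\widetilde C$. A series $F\in\HH$ lies in this ring if and only if $G=F(t^{p^j})$ satisfies {\rm(i)--(iii)} for some $j\ge0$.
\end{theorem}

In the next two lemmas $A$ is Artin--Schreier closed in $\Omega$. Applying (P3) to $F=1$ shows that $A$ contains every monomial of $\Omega$.

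\begin{lemma}\label{lem:q}
Let $q=p^n$ with $n\geq1$. If $G\in\Omega$ and $G^q-G\in A$, then $G\in A$.
\end{lemma}

\begin{proof}
For $\alpha\in\F_q^*$, the series $Y_\alpha=\sum_{i=0}^{n-1}(\alpha G)^{p^i}$ satisfies $Y_\alpha^p-Y_\alpha=\alpha(G^q-G)$, so $Y_\alpha\in A$. The sum $\sum_{\alpha\in\F_q^*}\alpha^{p^i-1}$ equals $-1$ for $i=0$ and vanishes for $0<i<n$. Hence $G=-\sum_\alpha\alpha^{-1}Y_\alpha\in A$.
\end{proof}

Reading away from the radix point, the place values of digits are multiplied at each step by $p$ on the left and by $1/p$ on the right. We handle the two sides at once. For $\rho\in\{p,1/p\}$ and a word $w=w_0w_1\cdots w_{n-1}\in\Sigma^*$, put $\langle w\rangle=\sum_i w_i\rho^i$. This map is injective on the words that do not end with $0$, and
\[\langle uw\rangle=\langle u\rangle+\rho^{|u|}\langle w\rangle.\]

\begin{lemma}\label{lem:loop}
Suppose that $\rho=p$, or that $\rho=1/p$ and $\Omega=\HH$. Let $L\subseteq\Sigma^*$ be a sparse regular language in which no word ends with $0$, and suppose that $\{\langle w\rangle\colon w\in L\}$ is well-ordered. Then
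\[F_{L,\rho}(t):=\sum_{w\in L}t^{\langle w\rangle}\in A.\]
\end{lemma}

\begin{proof}
We drop $\rho$ from the notation. The quotients of $L$ satisfy the same hypotheses as $L$, and we use induction on their number. We may assume that $L\neq\emptyset$. For each $n\ge1$,
\begin{equation}\label{eq:split}
F_L(t)=\sum_{w\in L,\ |w|<n}t^{\langle w\rangle}+\sum_{|u|=n}t^{\langle u\rangle}F_{L_u}(t^{\rho^n}).
\end{equation}
Call a word $v$ a \emph{loop} if $L_v=L$. If $u$ is not a prefix of a loop, then $L$ is not a quotient of $L_u$. In that case $L_u$ has fewer quotients than $L$, and the term of \eqref{eq:split} indexed by $u$ lies in $A$ by induction and (P3). So if the empty word is the only loop, we take $n=1$ and are done.

Otherwise, fix a loop $u$ of length $n\ge1$. No other word of length $n$ is a prefix of a loop $v$. For if it were, $uv$ and $vu$ would be distinct loops of equal length. Concatenating $m$ loops chosen from these two and appending a fixed word of $L$ would give $2^m$ words of $L$ of length ${\rm O}(m)$, contradicting sparseness. Thus \eqref{eq:split} gives
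\[H(t):=F_L(t)-t^{\langle u\rangle}F_L(t^{\rho^n})\in A.\]
Put $q=p^n$, $d=(q-1)\langle u\rangle/(\rho^n-1)$ and $G(t)=t^dF_L(t^{q-1})$. If $\rho=p$ then $d=\langle u\rangle\in\N$, so $G\in\Omega$ in all cases. Since $d\rho^n=d+(q-1)\langle u\rangle$, we have
\[G(t)-G(t^{\rho^n})=t^dH(t^{q-1})\in A.\]
The coefficients of $G$ lie in $\F_p$, so $G(t^q)=G^q$. After replacing $t$ by $t^q$ in the case $\rho=1/p$, we conclude that $G^q-G\in A$. Then $G\in A$ by Lemma \ref{lem:q}, and $F_L\in A$ by (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and of the equality $\widetilde B=\widetilde C$]
By Remark \ref{rem:D}, the ring $\widetilde D\cap\Omega$ is Artin--Schreier closed in $\Omega$. Together with Proposition \ref{prop:sparse}, this gives
\[C\subseteq\widetilde D\cap\Bbbk[[t]]\subseteq B\qquad\text{and}\qquad\widetilde C\subseteq\widetilde D\subseteq\widetilde B.\]

Let $F\in B$. By Theorem \ref{thm:CK}, $F$ is a linear combination of series $F_{L,p}$, where $L$ is the sparse regular language formed by the reversed digit strings of the exponents with a given nonzero coefficient. So $F\in C$ by Lemma \ref{lem:loop}.

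Now let $F\in\widetilde B$. To prove that $F\in\widetilde C$, we may assume by (P3) that $\supp F$ is a weakly sparse subset of $S_p$. By Theorem \ref{thm:CK} and linearity, we may also assume that all nonzero coefficients of $F$ equal $1$ and that the expansions of its exponents form a sparse regular language $L$. Let $V_1,\dots,V_m$ be the distinct non-empty quotients $L_{u\pt}$ with $u\in\Sigma^*$, and put $U_i=\{u\in\Sigma^*\colon L_{u\pt}=V_i\}$. The language $U_i$ is regular because $(U_i)_u$ depends only on $L_u$. Since $L$ is the disjoint union of the non-empty languages $U_i\,\pt V_i$, each $U_i$ and $V_i$ is sparse, and the numbers with expansions in $\pt V_i$ form a translate of a subset of the well-ordered set $\supp F$. Hence
\[F=\sum_{i=1}^m F_{U_i^{\rm rev},\,p}(t)\,F_{V_i,\,1/p}(t^{1/p})\in\widetilde C\]
by Lemma \ref{lem:loop}. All four inclusions above are therefore equalities.
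\end{proof}

\section{Proof of Theorem \ref{thm:main} (b)}\label{sec:b}

What remains is a statement about fields, with no reference to automata or supports.

\begin{proposition}\label{prop:galois}
A series $G\in\HH$ satisfies {\rm(i)--(iii)} if and only if $G\in D$.
\end{proposition}

\begin{proof}
Suppose that $G\in R[y_1,\dots,y_m]$ for a tower over $R$. The $y_i$ are separable over $K$ and integral over $R$, which gives (iii). Each of the finitely many $K$-embeddings of $K(y_1,\dots,y_m)$ in $\HH$ takes the tower to a tower. By concatenating these, we may assume that $E=K(y_1,\dots,y_m)$ is Galois over $K$. Each step in the tower has degree $1$ or $p$, which gives (i). Given $\sigma\ne1$ in $\Gal(E/K)$, let $y_i$ be the first element of the tower that $\sigma$ moves. Then $\sigma$ fixes $y_i^p-y_i$, so $\sigma y_i-y_i\in\F_p^*$. Thus $(*)$ holds, which gives (ii).

For the converse, by Remark \ref{rem:inertia} it suffices to prove that $\OO_E\subseteq D$ whenever $E\subseteq\HH$ is a Galois extension of $K$ of $p$-power degree that is unramified outside $0$ and $\infty$. We use induction on the degree, starting from $\OO_K=R$. If $E\ne K$, choose a central element $\sigma$ of order $p$ in $\Gal(E/K)$, and let $E_0$ be its fixed field. By induction, $\OO_{E_0}\subseteq D$.

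The image of the map $\Tr=1+\sigma+\cdots+\sigma^{p-1}\colon\OO_E\to\OO_{E_0}$ is an ideal. If this ideal were proper, it would lie in a maximal ideal $\mathfrak M$ of the integral extension $\OO_E$. The $p$ ring homomorphisms $x\mapsto\sigma^ix\bmod\mathfrak M$ would then have sum zero. They are distinct by $(*)$, so this would contradict the linear independence of characters. Hence $\Tr\theta=1$ for some $\theta\in\OO_E$.

In characteristic $p$ we have $\Tr=(\sigma-1)^{p-1}$, so the element $y=(\sigma-1)^{p-2}\theta$ of $\OO_E$ satisfies $\sigma y=y+1$. Thus $y^p-y\in\OO_{E_0}\subseteq D$, and so $y\in D$. Finally, for every $x\in\OO_E$, the identity $\sum_{j=0}^{p-1}X^jY^{p-1-j}=(X-Y)^{p-1}$ gives
\[\sum_{j=0}^{p-1}\Tr(xy^j)\,y^{p-1-j}=\sum_{i=0}^{p-1}(\sigma^iy-y)^{p-1}\sigma^ix=\sum_{i=0}^{p-1}i^{p-1}\sigma^ix=\Tr(x)-x.\]
Therefore $x\in\OO_{E_0}[y]\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b) and of the rest of Theorem \ref{thm:main2}]
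We showed in \S\ref{sec:a} that $\widetilde B=\widetilde D$ and $B=\widetilde D\cap\Bbbk[[t]]$. Now apply \eqref{eq:j} and Proposition \ref{prop:galois}.
\end{proof}

\begin{remark}
The proofs that $B\subseteq C$ and $\widetilde B\subseteq\widetilde C$ never use (P2), so this condition can be omitted from both theorems. For power series, (P3) is used only when $c$ and $d$ have denominators prime to $p$. These operations preserve $D$, so $B\subseteq D$, and one can always take $j=0$ in Theorem \ref{thm:main} (b).
\end{remark}

\appendix
\section{The form of property (P1)}

Nothing above depends on this appendix. Let $\phi$ be the substitution $t\mapsto t^p$, and for $F\in t\Bbbk[[t]]$ put $TF=\sum_{i\ge0}\phi^iF$. This is the operator printed in \cite[Theorem 1.1]{AB}. If $F$ has coefficients in $\F_{p^e}$ and $Y=TF$, then
\[Y-Y^{p^e}=F+\phi F+\cdots+\phi^{e-1}F.\tag{$\dagger$}\]
So $B$ is closed under $T$, by Lemma \ref{lem:q}. We show that $B$ is not the smallest subalgebra closed under $T$, (P2) and (P3).

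We use the following standard fact on coprime actions \cite[Lemma 2.1]{SZZ}. If a profinite group $X$ of order prime to $p$ acts continuously on a pro-$p$ group $\Delta$, and $\Delta_0$ is a closed normal $X$-invariant subgroup, then every fixed point of $X$ in $\Delta/\Delta_0$ lifts to a fixed point in $\Delta$.

\begin{proposition}
Let $r=p^\ell$, where $\ell\ne p$ is prime, and let $z=\sum_{n\ge0,\,m\ge1}t^{r^n(r^m-1)}$. Then $z\in B$, but some $\Bbbk$-subalgebra of $B$ closed under $T$, {\rm(P2)} and {\rm(P3)} does not contain $z$.
\end{proposition}

\begin{proof}
Let $\widetilde K$ be the fraction field of $\widetilde R$. As in the proof of Proposition \ref{prop:galois}, the fraction field of $\widetilde D$ is Galois over $\widetilde K$, and its Galois group $\Gamma$ is a pro-$p$ group preserving $\widetilde D$. Twists and substitutions normalize $\Gamma$. For $N\in\Q_{>0}$, the twists $\chi$ with $\chi(N)=1$ form a profinite group $X_N$ of order prime to $p$. Each element of $\widetilde D$ has support in some $a^{-1}\Z[1/p]$, and so has open stabilizer in $X_N$. Hence $X_N$ acts continuously on $\Gamma$ by conjugation. Let $Z_N\subseteq\Gamma$ be the subgroup of fixed points.

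\emph{The subalgebra.} Conjugation by $t\mapsto t^c$ takes $Z_N$ to $Z_{cN}$, and $Z_{pN}=Z_N$. So $\partial\sigma=\sigma^{-1}\phi\sigma\phi^{-1}$ defines a map $\partial\colon Z_N\to Z_N$. The sets $\partial^nZ_N$ shrink when $n$ increases or $N$ is replaced by an integer multiple. Hence the elements of $\widetilde D$ that are fixed by at least one of these sets form an $\widetilde R$-algebra $U$. It satisfies (P2), because any given twist lies in $X_{N'}$ for some multiple $N'$ of $N$. It satisfies (P3), because $t\mapsto t^c$ conjugates $\partial^nZ_N$ to $\partial^nZ_{cN}$.

Let $F\in U\cap t\Bbbk[[t]]$ be fixed by $\partial^nZ_N$, let $Y=TF$, and let $\sigma\in\partial^nZ_N$. Then $\sigma$ fixes $\phi^iF$ for all $i\in\Z$, so $\gamma=\sigma Y-Y$ is a constant by $(\dagger)$. From $\phi^{-1}Y=Y+\phi^{-1}F$ we get $\phi\sigma\phi^{-1}Y=Y+\gamma=\sigma Y$. Thus $\partial^{n+1}Z_N$ fixes $Y$. So $U\cap\Bbbk[[t]]$ has the required closure properties.

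\emph{The series $z$.} Every $N\in\Q_{>0}$ has $Z_N\supseteq Z_{q-1}$ for some power $q>1$ of $r$, so we may take $N=q-1$. Put $x=\sum_{m\ge0}t^{q^m}$. Then
\[x-x^q=t\qquad\text{and}\qquad z-z^r=t^{-1}(x+x^r+\cdots+x^{q/r})-1,\]
so $x,z\in B$ by Lemma \ref{lem:q}. Since $x(\alpha t)=\alpha x$ for $\alpha\in\F_q^*$, the stabilizer $\Delta$ of $x$ in $\Gamma$ is $X_N$-invariant, and $h_\alpha(\sigma)=\sigma(z(\alpha t))-z(\alpha t)$ defines a continuous homomorphism $h_\alpha\colon\Delta\to\F_r$. For $\chi\in X_N$ we have $h_\alpha(\chi^{-1}\sigma\chi)=h_{\alpha\chi(1)}(\sigma)$. We also put
\[w=-\sum_{\alpha\in\F_q^*}z(\alpha t)=\sum_{n\ge0,\,m\ge1}t^{r^n(q^m-1)},\qquad\text{so that}\quad w-w^r=t^{-1}x-1.\]

Fix $a\in\F_r\setminus\F_p$. A root of $Y^q-Y+t$ generates a Galois extension of $\Bbbk(t)$ of degree $q$. A root of $Y^r-Y+t^{-1}$ has valuation $-1/r$, so it generates a Galois extension of $\Bbbk((t))$ of degree $r$. These degrees are unchanged when we adjoin all roots of $t$, since this involves only extensions that are purely inseparable or of degree prime to $p$. So there is $\tau\in\Gamma$ with $\tau x=x+1$. The series $y=\tau w-w$ satisfies $y-y^r=t^{-1}$, so there is also $\tau'\in\Gamma$ that fixes $B$ pointwise and has $\tau'y=y-a$.

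Now $\sigma_0=\tau^{-1}\tau'\tau$ lies in $\Delta$ and sends $w$ to $w-a$, so $\sum_\alpha h_\alpha(\sigma_0)=a$. Multiply together conjugates $\chi^{-1}\sigma_0\chi$, one for each value of $\chi(1)\in\F_q^*$. Every $h_\alpha$ takes the value $a$ on this product, so its class modulo $\bigcap_\alpha\ker h_\alpha$ is fixed by $X_N$. Lifting this class gives $\sigma\in Z_N$ with $\sigma z=z+a$.

Since $\phi^{-1}z=z^{1/p}$, we have $(\partial\sigma)z=z+(\psi-1)a$, where $\psi(a)=a^{1/p}$. By iteration, $(\partial^n\sigma)z=z+(\psi-1)^na$. If $n$ is a power of $p$, then $(\psi-1)^na=\psi^na-a\ne0$, because the $\psi$-orbit of $a$ has length $\ell$. Hence no set $\partial^nZ_N$ fixes $z$, and $z\notin U$.
\end{proof}

\end{document}
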